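# A $q=-1$ phenomenon in orthosymplectic Donaldson–Thomas theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove integral identities for Behrend functions that compute orthosymplectic Donaldson–Thomas invariants of a Calabi–Yau threefold from ordinary ones, along the isomorphisms $\mathrm{Sp}(2)\simeq\mathrm{SL}(2)$ and $\mathrm{Spin}(6)\simeq\mathrm{SL}(4)$. They hold for complexes with arbitrary point singularities. For odd degree and minimal second Chern class, they show that the $\mathrm{Sp}(2)$ invariant is the value at $q=-1$ of the rank two Pandharipande–Thomas polynomial. On the quintic, for example, it is therefore determined by Gromov–Witten invariants. The main ingredient is a generic transversality theorem in higher rank, by which both sides are virtual counts of vector bundles.

## 1 Introduction

**1.1.1.** Let $X$ be a smooth projective Calabi–Yau threefold over $\mathbb C$. Donaldson–Thomas [9] proposed a *holomorphic Casson invariant* counting stable bundles on $X$. Moduli spaces of bundles are rarely compact, so any such count involves a choice of singular objects.

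For $\mathrm{SL}(r)$, one uses torsion-free sheaves, following Thomas [24], or the PT-stable complexes of Lo [18] and Toda [25]. For orthogonal and symplectic groups, Bu [5, 6] uses perfect complexes isomorphic to their duals; see also DeHority–Latyntsev [8]. The resulting invariants are an instance of intrinsic Donaldson–Thomas theory [7], and Bu's integral identity [4] gives their wall-crossing formulae.

**1.1.2.** Wall-crossing expresses orthosymplectic invariants through other orthosymplectic invariants. It leaves open whether they count principal bundles, or depend essentially on the representation used to compactify.

This can be tested when a group has two classical descriptions. An $\mathrm{Sp}(2)$-bundle is the same as an $\mathrm{SL}(2)$-bundle, but the two compactifications differ. Symplectic complexes have $c_3=0$, and their count need not equal the ordinary count with $c_3=0$. On the components in §4.3.4, these counts are $304$ and $296$.

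**1.1.3.** We consider complexes of Tor-amplitude $[-1,1]$ that are vector bundles outside finitely many points. The sheaf $\mathcal H^0$ of such a complex is reflexive, and we call it the *hull*.

Let $R$ be a stable reflexive sheaf. The complexes with hull $R$ form a projective scheme $F(R)$. If $R$ has rank $2$, let $F^{\mathrm{sd}}(R)$ parametrize symplectic complexes with hull $R$. If $R$ has rank $4$, let it parametrize orthogonal complexes with hull $(\wedge^2R)^{**}$, assumed stable. Write $\nu$ and $\nu^{\mathrm{sd}}$ for the Behrend functions of the ambient moduli stacks.

Our main result, Theorem 4.2.1, gives the identities

$$\int_{F^{\mathrm{sd}}(R)}\nu^{\mathrm{sd}}\,d\chi=\int_{E\in F(R)}\mathrm i^{\,c_3(E)}\,\nu(E)\,d\chi\qquad(\operatorname{rank}R=2),\tag{1.1.3.1}$$

$$\int_{F^{\mathrm{sd}}(R)}\nu^{\mathrm{sd}}\,d\chi=\int_{F(R)}\nu\,d\chi\qquad(\operatorname{rank}R=4),\tag{1.1.3.2}$$

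where $\mathrm i=\sqrt{-1}$. Nothing is assumed about the singularities of $R$ or of the moduli stacks.

Integrating (1.1.3.1) over $R$ gives, in Theorem 4.3.2,

$$\mathrm{DT}^{\mathrm{Sp}(2)}(\beta)=\sum_c\mathrm i^{\,c}\,\mathrm{PT}(\beta,c),\tag{1.1.3.3}$$

where $\beta=c_2$ and $c=c_3$. This holds for every $\beta$ on the loci with point singularities. For odd degree and minimal $\beta$, these loci are proper, and (1.1.3.3) is an identity of virtual counts. Since the usual variable $q$ records $-\mathrm{ch}_3$, the right-hand side is an evaluation at $q=-1$.

**1.1.4.** For the proof, we remove a curve $\Gamma$ from $X$. Allowing deformations that do not extend across $\Gamma$ embeds both moduli spaces in formal families over a common base.

We show that at a general point of the locus swept out by these families, the hull is locally free in rank at least $3$. In rank $2$, it has only singular points of length one. Each such point can be filled in two ways in the ordinary theory, and these cancel in (1.1.3.1). It cannot be filled in the symplectic theory. So only vector bundles contribute to either side. Specializing to the normal cone recovers the characteristic cycles of the Behrend functions.

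**1.1.5.** We describe the closest earlier work.

Firstly, Gholampour–Kool [13] studied the same loci of sheaves with point singularities, and the same condition of minimal $c_2$. They proved that the relevant polynomials of Euler characteristics are palindromic in rank two. Beentjes–Ricolfi [2] proved a Behrend-weighted version. We identify the value of the weighted polynomial at $q=-1$. For isolated $R$, we also prove that its expansion in powers of $q^{1/2}+q^{-1/2}$ has non-negative coefficients.

Secondly, the idea of comparing two enumerative theories by generic transversality is taken from Pardon's work on curves [21]. Perturbing along a curve is a holomorphic analogue of the holonomy perturbations of Taubes [23]. The passage to constructible functions rests on Behrend [1].

Thirdly, suppose that $R$ has one singular point, where it is the cokernel of $(x^a,y^b,z^c)\colon\mathcal O\to\mathcal O^3$. The monomial points of $F(R)$ are then plane partitions in an $a\times b\times c$ box, and those of $F^{\mathrm{sd}}(R)$ are the self-complementary ones. Thus (1.1.3.1) is a geometric analogue of Stembridge's $q=-1$ phenomenon [22].

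**1.1.6.** We do not treat complexes that are singular along curves. This is why the proper case requires minimal $c_2$. We also do not treat $\mathrm{SO}(3)$ or $\mathrm{SO}(4)$, and our identities are numerical rather than motivic.

**1.1.7. Conventions.**

- We work over $\mathbb C$, and assume $K_X\simeq\mathcal O_X$ and $\mathrm H^1(\mathcal O_X)=0$. We fix a polarization and a line bundle $L$ on $X$. *Stable* means slope stable.
- $E^\vee$ is the derived dual, $R^*$ is the dual sheaf, and $\ell$ denotes length.
- Integrals against $d\chi$ count each isomorphism class once.
- We use intersection theory over a complete regular local ring as in [11, §20.1]. Dimension is normalized to agree with Krull dimension for proper schemes.

## 2 Complexes with point singularities

This section describes the complexes with a given hull, and presents their moduli locally as projective schemes over a space of bundles on a curve.

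### 2.1 Extension across points

**2.1.1. Admissible complexes.** A perfect complex on a regular three-dimensional scheme is *admissible* if it has Tor-amplitude in $[-1,1]$, and is a vector bundle in degree $0$ outside finitely many points of codimension $3$.

We use the Auslander–Buchsbaum formula in the following form. Over a regular local ring of dimension $m$, a perfect complex $E$ has Tor-amplitude $\geq-a$ if and only if

$$\mathrm H^k_{\mathfrak m}(E)=0\quad\text{for }k<m-a.\tag{2.1.1.1}$$

Let $R$ be reflexive, and let $j$ be the inclusion of the complement of a finite set containing its singular points. Put $N(R)=\mathrm R^1j_*j^*R$. By local duality, it has the same finite length as $\mathcal Ext^1(R,\mathcal O)$.

**2.1.2. Lemma.** *Admissible extensions $E$ of $j^*R$ have no non-trivial automorphisms, and are classified by the submodules $K=\mathcal H^1(E)\subset N(R)$. The extension corresponding to $K$ is*

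$$E_K=\operatorname{fib}\bigl(\tau_{\leq1}\mathrm Rj_*j^*R\to(N(R)/K)[-1]\bigr),$$

*and has $\mathcal H^0(E_K)=R$. Its dual is $E_{K^\perp}$ for a submodule $K^\perp\subset N(R^*)$, and at each point,*

$$\ell(K)+\ell(K^\perp)=\ell(N(R)).$$

**Proof.** By (2.1.1.1), a complex in degrees $\leq1$ extending $j^*R$ is admissible exactly when $E\to\mathrm Rj_*j^*R$ is an isomorphism on cohomology in degrees $\leq0$ and injective in degree $1$. This gives the classification. Applying (2.1.1.1) to $E^\vee\otimes E'$ shows that negative Ext groups vanish and that morphisms are determined by their restrictions.

The complex $R^\vee$ has Tor-amplitude in $[0,1]$, so $R^\vee\simeq\tau_{\leq1}\mathrm Rj_*j^*R^*$. Dualizing the triangle $R\to E_K\to K[-1]$ now identifies $K^\perp$ with the kernel of a surjection $N(R^*)=\mathcal Ext^1(R,\mathcal O)\to\mathcal Ext^3(K,\mathcal O)$. ∎

These formulae also apply to flat families of submodules.

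**2.1.3. Lemma.** *On a regular noetherian scheme, removing finitely many closed points of codimension $4$ does not change the category of perfect complexes of Tor-amplitude $[-1,1]$.*

**Proof.** By (2.1.1.1), $\mathrm R\Gamma_{\mathfrak m}(E^\vee\otimes E')$ lies in degrees $\geq2$. So restriction is fully faithful.

Given such a complex on the open set, choose a bounded coherent extension $E_1$ in degrees $\leq1$. For $k\leq2$, the module $\mathrm H^k_{\mathfrak m}(E_1)$ is Matlis dual to $\mathcal H^{4-k}(E_1^\vee)$, which has finite length. The cone of $\tau_{\leq2}\mathrm R\Gamma_{\mathfrak m}(E_1)\to E_1$ is therefore coherent. It lies in degrees $\leq1$, and has Tor-amplitude $\geq-1$ by (2.1.1.1). ∎

### 2.2 Moduli stacks

**2.2.1. Two moduli problems.** Fix $r\geq2$. For a scheme $Y$ over $X$, let $\mathcal P(Y)$ be the derived prestack of perfect complexes $E$ of rank $r$ on $Y$, with an isomorphism $\det E\simeq L$.

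For $r=2$ or $4$, let $\mathcal P^{\mathrm{sd}}(Y)$ be the derived prestack of self-dual complexes $E\simeq E^\vee\otimes L$, as in [5, §6.2]. We take them to be symplectic of rank $2$ if $r=2$, and orthogonal of rank $6$ if $r=4$.

The tangent complex at $E$ is $\mathrm R\Gamma(Y,\mathfrak g_E)[1]$. Here $\mathfrak g_E$ is the traceless summand of $E\otimes E^\vee$ in the first case, and the anti-self-adjoint summand in the second.

For reflexive $R$ with determinant $L$, put $V(R)=R$ if $r=2$, and $V(R)=(\wedge^2R)^{**}$ if $r=4$. The wedge product gives it an $L$-valued form. For a vector bundle $R$, we have $\mathfrak g_{V(R)}\simeq\mathfrak g_R$. Hence $V$ is formally étale on vector bundles.

**2.2.2. Stable objects.** Let $\mathcal M\subset\mathcal P(X)$ and $\mathcal M^{\mathrm{sd}}\subset\mathcal P^{\mathrm{sd}}(X)$ consist of admissible complexes with stable hull. These conditions are open; for stability, restrict to a curve using the Mehta–Ramanathan theorem.

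Such complexes are simple, by the proof of Lemma 2.1.2. So both are quasi-smooth derived Deligne–Mumford stacks, with constant stabilizers $\mu_r$ and $\mu_2$. Serre duality makes their obstruction theories symmetric [5, 20]. We write $\nu$ and $\nu^{\mathrm{sd}}$ for their Behrend functions.

Let $F(R)$ be the reduced projective scheme of submodules of $N(R)$. Let $F^{\mathrm{sd}}(R)\subset F(V(R))$ be the reduced closed subscheme where $K=K^\perp$. By Lemma 2.1.2, they carry families parametrizing the objects with hull $R$ and $V(R)$, respectively.

**2.2.3. Lemma.** *The stacks $\mathcal M$ and $\mathcal M^{\mathrm{sd}}$ are separated.*

**Proof.** Take two families over a discrete valuation ring, and an isomorphism of their generic fibres. On the open set where both are vector bundles, rescale it by a power of the uniformizer so that it extends and is non-zero on the special fibre. By stability, the extension is an isomorphism. Compatibility with the determinant or form shows that no rescaling was needed. The isomorphism is now defined outside finitely many closed points, and Lemma 2.1.3 applies. ∎

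### 2.3 Restriction to a curve

**2.3.1. Assumptions.** Until the end of §4.2, fix a stable reflexive sheaf $R$ of rank $r$ and determinant $L$. Whenever self-dual objects occur, we assume that $r\in\{2,4\}$ and that $V(R)$ is stable.

Let $\Sigma$ be the singular set of $R$, and write $j\colon X^\circ=X\setminus\Sigma\to X$. Put $\mathfrak g=\mathfrak g_R|_{X^\circ}$ and $F=F(R)$.

We state the constructions for $\mathcal M$. Except in Theorem 3.2.3, they apply equally to $\mathcal M^{\mathrm{sd}}$, with $V(R)$ and $F^{\mathrm{sd}}(R)$ in place of $R$ and $F$. The choices of $\Gamma$, $A$, $\pi$, $\psi$ and $\theta$ below are made once for both.

**2.3.2. Lemma.** *There is a smooth complete intersection curve $\Gamma=S_1\cap S_2\subset X^\circ$ of ample divisors such that:*

1. *$\mathrm H^0(\Gamma,\mathfrak g)=0$.*
2. *The Gysin map $W:=\mathrm H^0(\Gamma,\mathfrak g\otimes K_\Gamma)\to\mathrm H^2(X,j_*\mathfrak g)$ is surjective, and its dual $\mathrm H^1(X^\circ,\mathfrak g)\to\mathrm H^1(\Gamma,\mathfrak g)$ is injective.*
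3. *Every complex in some neighbourhood of $F$ in $\mathcal M$ is a bundle along $\Gamma$. If $R'$ is its hull, every isomorphism $R'|_\Gamma\simeq R|_\Gamma$ extends to $R'\simeq R$.*

**Proof.** The hulls $R'$ in a quasi-compact neighbourhood of $F$ form a bounded family of reflexive sheaves. By Serre duality and Serre vanishing, a smooth $S_1\subset X^\circ$ of large degree satisfies

$$\mathrm H^1(X,\mathcal Hom(R',R)(-S_1))=0,\qquad\mathrm H^2(X,j_*\mathfrak g(S_1))=0.$$

Shrink the neighbourhood so that all its complexes are bundles along $S_1$. Then choose $S_2$ with

$$\mathrm H^1(S_1,\mathcal Hom(R',R)(-S_2))=0,\qquad\mathrm H^1(S_1,\mathfrak g(S_1+S_2))=0.$$

Now $\operatorname{Hom}(R',R)\to\operatorname{Hom}(R'|_\Gamma,R|_\Gamma)$ is surjective, which gives (1) and (3) by stability.

Since $K_\Gamma=\mathcal O_\Gamma(S_1+S_2)$, the Gysin map is a composite of surjections $W\to\mathrm H^1(S_1,\mathfrak g(S_1))\to\mathrm H^2(X,j_*\mathfrak g)$. Its dual is as stated because $(j_*\mathfrak g)^\vee\simeq\tau_{\leq1}\mathrm Rj_*\mathfrak g$. ∎

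Choose an étale chart $(A,u)\to\mathcal P(\Gamma)$ at $R|_\Gamma$. Via $V$, it is also an étale chart of $\mathcal P^{\mathrm{sd}}(\Gamma)$. It is smooth of dimension $d=\dim W>0$, with $T_u^*A=W$. After shrinking $A$, fix a trivialization $T^*A=A\times W$.

**2.3.3. Lemma.** *After replacing $A$ by an étale neighbourhood of $u$, there is an open subspace $M\subset\mathcal M\times_{\mathcal P(\Gamma)}A$ such that $\pi\colon M\to A$ is projective, with reduced fibre $F$ over $u$.*

**Proof.** Restrict to the neighbourhood in Lemma 2.3.2(3). The fibre product is a separated algebraic space, since scalars act faithfully on restrictions to $\Gamma$.

The map from $F$ to the fibre over $u$ is bijective. It is a monomorphism: an isomorphism of families $E_K\simeq E_{K'}$ that is the identity on $\Gamma$ is the identity on $X^\circ$, and so forces $K=K'$. Being proper, it identifies $F$ with the reduced fibre.

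The line bundle $\det\mathrm R\Gamma(X,E)$ restricts to the ample bundle $(\det K)^{-1}$ on $F$. By Grothendieck's existence theorem [14, §§5.4–5.5], the base change to $\hat{\mathcal O}_{A,u}$ has an open and closed projective subspace containing $F$. Artin approximation descends it to an étale neighbourhood. ∎

## 3 Formal perturbations

We embed the completion of $M$ in a family parametrized by covectors on $A$. We then describe its general points, and relate its virtual class to the Behrend function.

### 3.1 Construction

**3.1.1. Removing the curve.** Put $U=X\setminus\Gamma$ and $U^\circ=U\setminus\Sigma$. Since $U$ is a union of two affine opens, its quasi-coherent cohomology vanishes in degrees $\geq2$.

Let $\mathcal D$ and $\mathcal D'$ be the formal neighbourhoods of $R$ in $\mathcal P(X^\circ)$ and $\mathcal P(U^\circ)$. By the equivalence between formal moduli problems and dg Lie algebras [12, Ch. 7; 19, X], they correspond to $\mathrm R\Gamma(X^\circ,\mathfrak g)$ and $\mathrm R\Gamma(U^\circ,\mathfrak g)$. Both lie in degrees $\geq1$. By §2.2.1, *$\mathcal D$ and $\mathcal D'$ are the same for the ordinary and self-dual problems.*

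The local cohomology sheaf $\mathcal H^2_\Gamma(\mathfrak g)$ has an exhaustive filtration with quotients $\mathfrak g\otimes K_\Gamma\otimes\operatorname{Sym}^kN_{\Gamma/X}$. These have no $\mathrm H^1$, by Serre duality and Lemma 2.3.2(1). Therefore, there is an exact triangle

$$\mathbb T_{\mathcal D}\to\mathbb T_{\mathcal D'}\to H,\qquad H=\mathrm H^2_\Gamma(X^\circ,\mathfrak g),$$

with $H$ in degree $0$ and $W\subset H$. Write $\hat H$ for the formal neighbourhood of $0$ in $H$, and $\hat A$ for that of $u$ in $A$.

**3.1.2. Lemma.** *There is a morphism $(\pi,\psi)\colon\mathcal D'\to\hat A\times\hat H$ such that $\mathcal D$ is the derived fibre $\psi^{-1}(0)$, and $\pi|_{\mathcal D}$ is restriction to $\Gamma$.*

**Proof.** A pointed morphism from a formal moduli problem to a completed vector space $\hat Q$ is a chain map from its reduced Chevalley–Eilenberg chains to $Q$. These chains have an increasing filtration with quotients $\operatorname{Sym}^k\mathbb T$, for $k\geq1$.

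Let $C$ be the cofibre of the map on chains induced by $\mathcal D\to\mathcal D'$. The first step of its filtration is $H$. The other quotients are extensions of complexes $\operatorname{Sym}^a\mathbb T_{\mathcal D}\otimes\operatorname{Sym}^bH$, so they lie in degrees $\geq0$. Hence $\mathrm H^{-1}(C)=0$, and $H\to\mathrm H^0(C)$ is injective.

The first fact allows us to extend $\pi$. By the second, there is a retraction $C\to H$, which defines $\psi$ together with a null-homotopy on $\mathcal D$. The resulting map $\mathcal D\to\psi^{-1}(0)$ is an isomorphism on tangent complexes, hence an isomorphism. ∎

**3.1.3. The perturbed moduli problem.** By Lemma 2.3.2(2), the classical truncation $\mathcal D_{\mathrm{cl}}$ is a closed formal subscheme of $\hat A$. On it, $d\psi$ identifies $\mathrm H^2_\Gamma$ of the universal adjoint bundle with $H\otimes\mathcal O$. The first step of the filtration in §3.1.1 gives a map

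$$\theta\colon\pi^*\Omega_A=W\otimes\mathcal O\longrightarrow H\otimes\mathcal O.$$

Extend $\theta$ to $\hat A$. Let $P$ be the spectrum of the completed local ring of $A\times W$ at $(u,0)$, and let $\hat P$ be its formal spectrum. Using $(a,w)\mapsto(a,\theta_a(w))$, define

$$\mathcal B=\mathcal D'\times_{\hat A\times\hat H}\hat P.$$

Its fibre over $w=0$ is $\mathcal D$. Thus $\mathcal B_{\mathrm{cl}}\to\hat P$ is injective on tangent spaces, and $\mathcal B_{\mathrm{cl}}$ is the completion of a closed subscheme $Z\subset P$.

Let $\mathcal N=F_{\mathrm{dR}}\times_{\mathcal P(U)_{\mathrm{dR}}}\mathcal P(U)$ be the formal neighbourhood of $F$ in $\mathcal P(U)$. The family $E_K$ is constant on $U^\circ$, so $\mathcal N$ maps to $\mathcal D'$. Define

$$\hat\Lambda=\mathcal N\times_{\mathcal D'}\mathcal B.$$

By Zariski descent for $X=U\cup X^\circ$, its fibre over $w=0$ is the completion of $M$ along $F$, with its derived structure.

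**3.1.4. Theorem.** *The prestack $\hat\Lambda$ is the completion of a derived scheme $\pi\colon\Lambda\to P$, which is quasi-smooth of relative virtual dimension $-d$. Its classical truncation is projective over $Z$.*

**Proof.** We first show that the base change $\Lambda_T$ to each Artinian closed subscheme $T\subset P$ is a derived scheme. For the closed point, it is $M\times_Au$. A square-zero extension of $T$ with ideal $J$ is a pushout $T'=T\sqcup_{T[J[1]]}T$. Form the corresponding pushout of two copies of $\Lambda_T$ in derived schemes. All our prestacks admit deformation theory in the sense of [12, Ch. 1], so this pushout maps to $\Lambda_{T'}$. The map is an isomorphism over $T$. It is therefore an isomorphism on reductions and cotangent complexes, and hence an isomorphism.

Next, we extend the tautological bundle $K$ from $F$ to $\hat\Lambda_{\mathrm{cl}}$. Choose $m$ with $\mathrm H^0(U^\circ,R(-m))=0$, and put $Q=\mathrm H^1(U,R(-m))$. Choose a retraction of the inclusion $Q\subset\mathrm H^1(U^\circ,R(-m))$.

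Let $\mathcal R$ be the universal bundle on $U^\circ$. Over the Artinian subschemes of $Z$, the complex $\mathrm R\Gamma(U^\circ,\mathcal R(-m))[1]$ has compatible minimal free models in degrees $0$ and $1$. So the retraction extends to a chain map from this complex to $Q\otimes\mathcal O$. On $\hat\Lambda_{\mathrm{cl}}$, we obtain

$$\mathrm R\Gamma(U,E(-m))[1]\longrightarrow Q\otimes\mathcal O.$$

Over $F$, the source is an extension of $K$ by $Q\otimes\mathcal O$, and the map is the identity on the latter. Its fibre therefore restricts to $K$, and is a vector bundle by Nakayama's lemma.

The inverse determinant of this bundle is ample on $F$. So $\hat\Lambda_{\mathrm{cl}}$ algebraizes to a projective scheme [14, 5.4.5]. The derived structure algebraizes by applying Grothendieck's existence theorem to its Postnikov tower; see [19, XII, §5]. The assertion about the cotangent complex can be checked on the closed fibre $M\times_Au$. ∎

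We thus have a virtual class $[\Lambda]^{\mathrm{vir}}$ of dimension $d$.

The top cohomology sheaves $\mathcal H^1(E)$ and $\mathcal H^1(E^\vee)$ of the universal complex are finite over $\hat\Lambda_{\mathrm{cl}}$ and commute with base change. They algebraize to coherent sheaves $\mathcal K$ and $\mathcal K'$ on $\Lambda_{\mathrm{cl}}$, acted on by the local rings of $X$ at $\Sigma$. Put $\hat X=\coprod_{\sigma\in\Sigma}\operatorname{Spec}\hat{\mathcal O}_{X,\sigma}$.

**3.1.5. Lemma.**

1. *At each point $E\in F$, the map from $\hat\Lambda$ to the deformation functor of $E$ in $\mathcal P(\hat X)$ is formally smooth.*
2. *Wherever $\mathcal K\otimes_{\mathcal O_X}\mathcal K'$ vanishes, $\Lambda$ is a classical regular scheme of dimension $d$.*

**Proof.** Let $C$ be the fibre of $\mathrm R\Gamma(X,\mathfrak g_E)\to\mathrm R\Gamma(\hat X,\mathfrak g_E)$. Modifying $\mathfrak g_E$ by finite length complexes at $\Sigma$ does not change $C$. So $\mathrm H^k(C)=\mathrm H^k(X,j_*\mathfrak g)$ for $k\geq2$. This vanishes for $k\geq3$, by Serre duality.

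The relative tangent complex in (1) is an extension of $W$ by $C[1]$, whose connecting map is the Gysin map. By Lemma 2.3.2(2), it has no cohomology in positive degrees. This proves (1).

By induction on length, the same vanishing holds over every Artinian point. Hence the obstruction sheaf $\mathcal H^1(\mathbb T_{\hat\Lambda})$ is isomorphic to $\mathcal H^2(\mathfrak g_E)$. The latter is a summand of $\mathcal H^2(E\otimes E^\vee)=\mathcal K\otimes_{\mathcal O_X}\mathcal K'$, and this identification algebraizes.

Write $\Lambda$ locally as a derived zero locus in a smooth $P$-scheme. The obstruction sheaf is the cokernel of the Jacobian of the equations, including the derivatives in the coordinates of $P$. Where it vanishes, the equations are part of a regular system of parameters. This proves (2). ∎

### 3.2 Generic transversality

**3.2.1. Arcs.** An *arc* of a proper $P$-scheme is a $\mathbb C$-morphism from $\operatorname{Spec}\mathfrak o$, where $\mathfrak o=\mathbb C[[s]]$, whose closed point lies over that of $P$. We allow finite extensions of $\mathfrak o$, and write $\mathbb K$ for the algebraic closure of $\mathbb C((s))$.

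The punctured spectrum of a noetherian local ring is Jacobson. So every non-empty constructible subset contains the generic point of an arc. By properness, the arcs over an arc $z$ of $P$ are the $\mathbb K$-points of the fibre at $z$.

Let $S=\coprod_{\sigma\in\Sigma}\operatorname{Spec}\hat{\mathcal O}_{X,\sigma}[[s]]$. Let $S^\circ$ be the complement of its closed points, and let $S_\eta=\{s\neq0\}$, a regular scheme of dimension $3$.

An arc $z$ of $Z$ gives a vector bundle on the formal completion of $S^\circ$ along $s=0$. Grothendieck's Lefschetz theorem [15, X, 2.1] applies, as $S$ is complete and regular of dimension $4$. It states that such bundles are equivalent to bundles defined on some neighbourhood of $\{s=0\}$ in $S^\circ$. The complement of such a neighbourhood is a finite set of closed points of $S_\eta$. Thus $z$ determines a reflexive sheaf $R_z$ on $S_\eta$.

**3.2.2. Lemma.** *The arcs of $\Lambda$ over $z$ correspond bijectively to the submodules $K\subset N(R_z)\otimes\mathbb K$. The fibres of $\mathcal K$ and $\mathcal K'$ at such an arc are $K$ and $K^\perp$. The arcs of $\Lambda^{\mathrm{sd}}$ over $z$ correspond to the submodules $K=K^\perp$ of $N(V(R_z))\otimes\mathbb K$.*

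**Proof.** An arc over $z$ is a compatible system of extensions, from $U^\circ$ to $U$, of the given bundles over $\mathfrak o/s^n$, with admissible closed fibre. By formal gluing for perfect complexes [3, §5], we may replace $U$ by $\hat X$.

Passing to the limit gives a perfect complex on $S$ of Tor-amplitude $[-1,1]$. By the Lefschetz theorem, it is identified with the given bundle near $\{s=0\}\subset S^\circ$. Conversely, every such complex gives an arc.

By Lemma 2.1.3, it is equivalent to give this complex on $S^\circ$, that is, to give an admissible complex on $S_\eta$ with hull $R_z$. Lemma 2.1.2 now applies. The determinant isomorphism extends uniquely across these subsets of codimension at least $3$. A self-duality extends exactly when $K=K^\perp$, and is then unique. ∎

Call $z$ *ordinary* if $r\geq3$ and $R_z$ is locally free, or if $r=2$ and $N(R_z)\otimes\mathbb K$ has length one at each point of its support.

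**3.2.3. Theorem.** *We have $\dim Z\leq d$. There is a closed subset $Z'\subset Z$ of dimension less than $d$ such that every arc of $Z$ with generic point outside $Z'$ is ordinary.*

**Proof.** Let $\Lambda^{\mathrm{ref}}\subset\Lambda$ be the open set where $\mathcal K=0$. It has dimension $d$ by Lemma 3.1.5(2). Every arc of $Z$ lifts to an arc with generic point in $\Lambda^{\mathrm{ref}}$, by taking $K=0$. So $\dim Z\leq d$.

On $\Lambda^{\mathrm{ref}}$, being ordinary is a constructible condition on the fibre of $\mathcal K'$. It therefore suffices to find an ordinary arc in each non-empty open subset of $\Lambda^{\mathrm{ref}}$. Take any arc $\gamma$ with generic point in that subset. All arcs congruent to $\gamma$ modulo a high power $s^n$ also have generic point there. We construct an ordinary one.

On each component of $S$, represent the complex of $\gamma$ by free modules

$$E^{-1}\xrightarrow{\ a\ }E^0\xrightarrow{\ b\ }E^1.$$

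On $S_\eta$, the map $b$ is surjective, so $\ker b$ is a bundle of rank $\operatorname{rank}E^{-1}+r$. Choose generators $a_1,\dots,a_k$ of $\operatorname{Hom}(E^{-1},\ker b)$, and put $a_\lambda=a+\sum\lambda_ia_i$.

The maximal minors of $a_\lambda$ define a subscheme $\Theta\subset\operatorname{Spec}\hat{\mathcal O}_{X,\sigma}[[s,\lambda]]$. It is finite over $\mathfrak o[[\lambda]]$, since its closed fibre is Artinian. Where $s\neq0$, it is locally the pullback of the generic determinantal variety along a regular morphism, because the $a_i$ generate. So there it is reduced of codimension $r+1$, and the closures of its components have dimension $k+3-r$.

The ring $\mathfrak o[[\lambda]]$ has dimension $k+1$. Hence there is a non-zero $\delta\in\mathfrak o[[\lambda]]$ such that, over $\{s\delta\neq0\}$, the scheme $\Theta$ is empty if $r\geq3$, and étale if $r=2$.

Choose $\lambda\in(s^n\mathfrak o)^k$ with $\delta(\lambda)\neq0$. On $S_\eta$, the complex $(a_\lambda,b)$ is a reflexive sheaf, and $\Theta_\lambda$ is defined by the Fitting ideal of its $\mathcal Ext^1(-,\mathcal O)$. This module is therefore zero if $r\geq3$, and has length one at each point of its support if $r=2$.

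By Lemma 3.1.5(1), this complex comes from an arc of $\Lambda$ congruent to $\gamma$ modulo $s^n$. ∎

### 3.3 Specialization

**3.3.1. Characteristic cycles.** For a smooth variety $Y$, let $\mathrm{CC}$ be the isomorphism from constructible functions to conic Lagrangian cycles that sends $(-1)^{\dim T}\mathrm{Eu}_T$ to the conormal variety of $T$. We use two facts.

- Let $M\subset Y$ be a closed subscheme with a symmetric obstruction theory. Let $C\subset T^*Y|_M$ be the obstruction cone for the surjection $\Omega_Y|_M\to\Omega_M=\mathrm{ob}_M$. Then $[C]=\mathrm{CC}(\nu_M)$, by [1, §4].
- For a proper morphism $p\colon Y\to A$ of smooth varieties, $\mathrm{CC}(p_*\alpha)$ is the pushforward to $T^*A$ of $(dp^*)^!\,\mathrm{CC}(\alpha)$. The image of $(dp^*)^{-1}(\operatorname{supp}\mathrm{CC}(\alpha))$ is isotropic, so has dimension at most $\dim A$. See [17, Chs. VIII–IX].

By Theorem 3.2.3, $\pi_*[\Lambda]^{\mathrm{vir}}$ is a well-defined $d$-cycle on $Z$. Write $\mathrm{sp}$ for specialization of cycles to the normal bundle of $\{w=0\}\subset P$. This normal bundle is the base change of $T^*A$ to $\hat{\mathcal O}_{A,u}$.

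**3.3.2. Theorem.** *After base change to $\hat{\mathcal O}_{A,u}$, we have*

$$\mathrm{sp}\bigl(\pi_*[\Lambda]^{\mathrm{vir}}\bigr)=\mathrm{CC}(\pi_*\nu_M).$$

*The same holds for corresponding open and closed parts of $\Lambda$ and $M$.*

**Proof.** By the choice of $\theta$, the Kodaira–Spencer map $W\otimes\mathcal O_M\to\mathrm{ob}_M$ of $\Lambda$ is the Gysin map

$$\mathrm H^0(\Gamma,\mathfrak g_E\otimes K_\Gamma)\longrightarrow\mathrm H^2(X,\mathfrak g_E).$$

Under Serre duality, this is $d\pi^*\colon\pi^*\Omega_A\to\Omega_M$, up to a non-zero constant. The constant does not affect conic cycles.

Embed $M$ in $Y=\mathbb P^k\times A$, and put $\mathcal S=(dp^*)^{-1}(C)\subset M\times W$. We claim that, after base change,

$$\mathrm{sp}[\Lambda]^{\mathrm{vir}}=(dp^*)^![C]\quad\text{in }\mathrm{CH}_d(\mathcal S).\tag{3.3.2.1}$$

Specialization commutes with proper pushforward, and the image of $\mathcal S$ in $T^*A$ has dimension at most $d$. So the claim implies the theorem.

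By Jouanolou's trick, there is a torsor $\tilde\Lambda\to\Lambda_{\mathrm{cl}}$ under a vector bundle, with affine total space. Being smooth with affine source, it extends to the derived structure. Pullback along it is an isomorphism on Chow groups, so we may prove (3.3.2.1) after this pullback.

As $\tilde\Lambda$ is affine and quasi-smooth, it is the derived zero locus of a section $f$ of a bundle $\mathcal E$ on a smooth affine $P$-scheme $P'$. Indeed, embed it in an affine space, extend its conormal bundle to an étale neighbourhood, and lift the equations.

Write $P_0'$ and $\tilde M$ for the fibres over $w=0$. By smoothness, the completion of $P'$ along $P_0'$ is isomorphic to $P_0'\times\hat W$. The normal cone of $\tilde M$ in $P'$ is then $C_{\mathcal E}\times W$, where $C_{\mathcal E}=C_{\tilde M/P_0'}\subset\mathcal E|_{\tilde M}$ is the obstruction cone.

Consider the deformation of $P'$ to this normal cone, with parameter $t$. The section $f/t$ is regular on it, and at $t=0$ is

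$$(v,w)\longmapsto v+\kappa(w),\qquad\kappa=\partial f/\partial w.$$

Its zero locus embeds as a closed subscheme of $\tilde\Lambda\times W\times\mathbb A^1$ using $w/t$. Its localized top Chern class restricts to $[\tilde\Lambda]^{\mathrm{vir}}$ for $t\neq0$, and to $\kappa^![C_{\mathcal E}]$ at $t=0$. Hence $\mathrm{sp}[\tilde\Lambda]^{\mathrm{vir}}=\kappa^![C_{\mathcal E}]$, with support in $\kappa^{-1}(C_{\mathcal E})$.

Finally, $\kappa$ and $dp^*$ lift the same map to $\mathrm{ob}_M$. Since $\tilde M$ is affine, $\mathcal E\oplus\Omega_Y$ surjects onto each summand compatibly with the maps to $\mathrm{ob}_M$. The two obstruction cones pull back to the same cone [1, §2]. The two lifts are joined by a linear homotopy, along which the preimage of that cone is constant. So their refined pullbacks agree, proving (3.3.2.1). ∎

## 4 The main results

We first compare the virtual cycles of the perturbed moduli problems. We then deduce the identities for a fixed hull, and finally integrate over all hulls.

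### 4.1 The cycle version

For $r=2$, we have $c_3(R)=\ell(N(R))$; see [16, Proposition 2.6] and [13]. Therefore,

$$c_3(E_K)=\ell(K^\perp)-\ell(K).$$

This is locally constant on $F$, and gives a decomposition $\Lambda=\coprod_c\Lambda_c$.

**4.1.1. Theorem.** *Let $Z_a$ be the $d$-dimensional irreducible components of $Z$, with their reduced structures.*

1. *If $r=2$, there are integers $n_a\geq0$ such that*

$$\sum_cy^c\,\pi_*[\Lambda_c]^{\mathrm{vir}}=\sum_a(y+y^{-1})^{n_a}[Z_a],\qquad\pi_*[\Lambda^{\mathrm{sd}}]^{\mathrm{vir}}=\sum_{a:\,n_a=0}[Z_a].$$

2. *If $r\geq3$, then $\pi_*[\Lambda]^{\mathrm{vir}}=\sum_a[Z_a]$. If $r=4$ and $V(R)$ is stable, this also equals $\pi_*[\Lambda^{\mathrm{sd}}]^{\mathrm{vir}}$.*

**Proof.** Let $z$ be an ordinary arc, and apply Lemma 3.2.2.

If $R_z$ is locally free, there is exactly one arc over $z$ in each theory. Otherwise $r=2$, and $R_z$ has $n>0$ geometric singular points, each of length one. At each of them, exactly one of $K$ and $K^\perp$ is non-zero. So there are $2^n$ arcs in $\Lambda$, and none in $\Lambda^{\mathrm{sd}}$.

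In all cases, $K\otimes K^\perp=0$. By Lemma 3.1.5(2), both spaces are therefore regular of dimension $d$ over $Z\setminus Z'$, and their virtual classes there are their fundamental classes. As we are in characteristic zero, the coefficient of $[Z_a]$ in each pushforward is the number of arcs over a general arc of $Z_a$. Let $n_a$ be the number of singular points for such an arc.

It remains to determine which $\Lambda_c$ contains a given arc when $r=2$. Let $E$ be its complex on $S$, and let $\bar E$ be its closed fibre. The determinant identifies the reflexive modules $\mathcal H^0(E)$ and $\mathcal H^0(E^\vee)$; call this module $\mathcal R$. There is an exact sequence

$$0\to\mathcal R/s\to\mathcal H^0(\bar E)\to\mathcal H^1(E)\xrightarrow{\ s\ }\mathcal H^1(E)\to\mathcal H^1(\bar E)\to0.$$

So $\operatorname{rank}_{\mathfrak o}\mathcal H^1(E)=\ell(\mathcal H^1(\bar E))-e$, where $e$ is the colength of $\mathcal R/s$ in its double dual. The same formula holds for $E^\vee$, with the same $e$. Hence $\ell(K^\perp)-\ell(K)$ has the same value on the generic and closed fibres.

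Each singular point of $R_z$ thus contributes a factor $y+y^{-1}$, as required. ∎

### 4.2 The local version

**4.2.1. Theorem.** *Let $R$ be a stable reflexive sheaf on $X$.*

1. *If $R$ has rank $2$, there are integers $\gamma_n(R)$ such that*

$$\int_{E\in F(R)}y^{c_3(E)}\,\nu(E)\,d\chi=\sum_{n\geq0}\gamma_n(R)\,(y+y^{-1})^n,\qquad\int_{F^{\mathrm{sd}}(R)}\nu^{\mathrm{sd}}\,d\chi=\gamma_0(R).$$

*In particular, (1.1.3.1) holds. If $R$ is isolated, meaning that the image of $F(R)$ is open in $\mathcal M$, then $\gamma_n(R)\geq0$ for all $n$.*

2. *If $R$ has rank $4$ and $(\wedge^2R)^{**}$ is stable, then (1.1.3.2) holds.*

**Proof.** The Behrend function is invariant under étale pullback. So by Lemma 2.3.3, each integral is the value at $u$ of the corresponding pushforward to $A$. The germ at $u$ of a constructible function is determined by its characteristic cycle over $\hat{\mathcal O}_{A,u}$. Part (2) now follows from Theorems 3.3.2 and 4.1.1(2).

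For (1), put $C_n=\mathrm{sp}\sum_{n_a=n}[Z_a]$, an effective cycle. The same theorems give

$$\sum_cy^c\,\mathrm{CC}(\pi_*\nu_{M_c})=\sum_n(y+y^{-1})^nC_n,\qquad\mathrm{CC}(\pi_*\nu_{M^{\mathrm{sd}}})=C_0,$$

where $M_c\subset M$ is the locus $c_3=c$. By descending induction on $n$, we have $C_n=\mathrm{CC}(\alpha_n)$ for an integral combination $\alpha_n$ of the functions $\pi_*\nu_{M_c}$. Setting $\gamma_n(R)=\alpha_n(u)$ gives both formulae. Taking $y=\mathrm i$ gives (1.1.3.1).

If $R$ is isolated, each $\alpha_n$ is supported at $u$ near $u$. Then $C_n=\gamma_n(R)\,[T_u^*A]$, and effectivity gives $\gamma_n(R)\geq0$. ∎

The proof interprets $\gamma_n(R)$ as the contribution of $R$ to a virtual count of reflexive sheaves with exactly $n$ singular points of length one. In particular, the symplectic count $\gamma_0(R)$ is the count of vector bundles.

### 4.3 The global version

**4.3.1. The invariants.** Let $r=2$ and $\beta\in\mathrm H^4(X,\mathbb Q)$. Let $\mathcal M(\beta,c)$ and $\mathcal M^{\mathrm{sd}}(\beta)$ be the substacks with $c_2=\beta$, and with $c_3=c$ in the first case.

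Stable reflexive sheaves with fixed rank, $c_1$ and $c_2$ form a bounded family; see the proof of [13, Theorem 1.3]. So these stacks have finite type, and only finitely many are non-empty. Define

$$\mathrm{PT}(\beta,c)=\int_{\mathcal M(\beta,c)}\nu\,d\chi,\qquad\mathrm{DT}^{\mathrm{Sp}(2)}(\beta)=\int_{\mathcal M^{\mathrm{sd}}(\beta)}\nu^{\mathrm{sd}}\,d\chi.$$

Call $\beta$ *minimal* if no stable reflexive sheaf of rank $2$ and determinant $L$ has $c_2=\beta-\beta'$, with $\beta'$ a non-zero effective curve class.

**4.3.2. Theorem.** *For every $\beta$, we have*

$$\mathrm{DT}^{\mathrm{Sp}(2)}(\beta)=\sum_c\mathrm i^{\,c}\,\mathrm{PT}(\beta,c).$$

*If $L$ has odd degree and $\beta$ is minimal, then $\mathcal M(\beta,c)$ is the entire moduli stack of PT-stable objects of its class. In this case, all these stacks are proper, and the invariants are the degrees of the virtual classes of their coarse spaces.*

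**Proof.** The map $E\mapsto\mathcal H^0(E)$ is constructible. Integrating (1.1.3.1) over the hulls gives the identity.

Recall from [25] that $E$ is PT-stable if it lies in degrees $0$ and $1$, the sheaf $\mathcal H^0(E)$ is stable, $\mathcal H^1(E)$ has finite length, and $\operatorname{Hom}(Q[-1],E)=0$ for all $Q$ of finite length. By (2.1.1.1), these objects have Tor-amplitude $[-1,1]$, and admissible complexes with stable hull are PT-stable.

For a PT-stable $E$, let $\beta'$ be the curve class of $\mathcal H^0(E)^{**}/\mathcal H^0(E)$. The double dual has $c_2=\beta-\beta'$. So minimality forces $\beta'=0$, and $E$ is admissible.

For odd degree, the PT moduli space is proper [18]. A symplectic complex over the fraction field of a discrete valuation ring therefore extends in $\mathcal M(\beta,0)$, after base change. Its self-duality extends by Lemma 2.2.3. So $\mathcal M^{\mathrm{sd}}(\beta)$ is proper. The last assertion is Behrend's theorem [1, Theorem 4.18]. ∎

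**4.3.3. Corollary.** *Suppose that $\operatorname{Pic}X$ is torsion-free, $L$ has odd degree, and $\beta$ is minimal. Let $\mathrm{DT}(\beta,c)$ be the Donaldson–Thomas invariants of stable sheaves of rank $2$ and determinant $L$. Then*

$$\mathrm{DT}^{\mathrm{Sp}(2)}(\beta)=\Bigl(\prod_{k\geq1}(1-q^k)^{2k\chi(X)}\cdot\sum_c\mathrm{DT}(\beta,c)\,q^{-c/2}\Bigr)\Big|_{q^{1/2}=\mathrm i},$$

*where the expression in parentheses is a Laurent polynomial in $q^{1/2}$. If $X$ satisfies the Bogomolov–Gieseker hypothesis of [10], as the quintic does, this number is determined by the Gromov–Witten invariants of $X$.*

**Proof.** Toda's higher rank DT/PT formula [25] states that the expression in parentheses equals $\sum_c\mathrm{PT}(\beta,c)\,q^{-c/2}$. So the identity follows from Theorem 4.3.2.

Under the stated hypothesis, Feyzbakhsh–Thomas [10] express $\mathrm{DT}(\beta,c)$ through rank one invariants. These are determined by Gromov–Witten invariants by the MNOP correspondence [21]. ∎

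**4.3.4. Example.** Let $X\to\mathbb P^3$ be the double cover branched along a smooth octic surface $B$. Then $\chi(B)=304$ and $\chi(X)=-296$.

For $p\in\mathbb P^3$, let $R_p$ be the cokernel of the map $\mathcal O_X(-1)\to\mathcal O_X^3$ given by the linear forms vanishing at $p$. It is a stable reflexive sheaf, and $N(R_p)$ is the structure sheaf of the fibre over $p$. The complexes with these hulls have $c_3=2,0,-2$, and are parametrized by $\mathbb P^3$, $X$ and $\mathbb P^3$, respectively.

These are smooth components of the moduli space. For the outer two, the resolution of $R_p$ gives $\dim\operatorname{Ext}^1(R_p,R_p)=3$. The middle one consists of the complexes $\operatorname{fib}(\mathcal O^3\to I_x(1))\otimes\mathcal O(1)$, for $x\in X$. They are the images of the sheaves $\mathcal O_x$ under a composite of spherical twists, shifts and line bundle twists.

Duality acts on the middle component by the covering involution. So the symplectic component is the smooth surface $B$. On these components, the identity reads

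$$304=\mathrm i^{2}\cdot(-4)+296+\mathrm i^{-2}\cdot(-4).$$

The terms with $c_3\neq0$ are therefore needed, although every symplectic complex has $c_3=0$.

## References

1. K. Behrend, *Donaldson–Thomas type invariants via microlocal geometry*, Ann. of Math. 170 (2009).
2. S. V. Beentjes and A. T. Ricolfi, *Virtual counts on Quot schemes and the higher rank local DT/PT correspondence*, arXiv:1811.09859.
3. B. Bhatt, *Algebraization and Tannaka duality*, Camb. J. Math. 4 (2016).
4. C. Bu, *A motivic integral identity for $(-1)$-shifted symplectic stacks*, arXiv preprint (2024).
5. C. Bu, *Orthosymplectic Donaldson–Thomas theory*, arXiv:2503.20667.
6. C. Bu, *Proper moduli spaces of orthosymplectic complexes*, arXiv:2512.24275.
7. C. Bu, A. Ibáñez Núñez and T. Kinjo, *Intrinsic Donaldson–Thomas theory. II. Stability measures and invariants*, arXiv:2502.20515.
8. S. DeHority and A. Latyntsev, *Orthosymplectic modules of cohomological Hall algebras*, arXiv:2501.06643.
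9. S. K. Donaldson and R. P. Thomas, *Gauge theory in higher dimensions*, in The Geometric Universe, Oxford University Press (1998).
10. S. Feyzbakhsh and R. P. Thomas, *Rank $r$ DT theory from rank $1$*, J. Amer. Math. Soc. 36 (2023).
11. W. Fulton, *Intersection Theory*, 2nd ed., Springer (1998).
12. D. Gaitsgory and N. Rozenblyum, *A Study in Derived Algebraic Geometry*, Vol. II, American Mathematical Society (2017).
13. A. Gholampour and M. Kool, *Higher rank sheaves on threefolds and functional equations*, Épijournal Géom. Algébrique 3 (2019).
14. A. Grothendieck, *Éléments de géométrie algébrique III*, Publ. Math. IHÉS 11 (1961).
15. A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux (SGA 2)*, North-Holland (1968).
16. R. Hartshorne, *Stable reflexive sheaves*, Math. Ann. 254 (1980).
17. M. Kashiwara and P. Schapira, *Sheaves on Manifolds*, Springer (1990).
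18. J. Lo, *Moduli of PT-semistable objects II*, Trans. Amer. Math. Soc. 365 (2013).
19. J. Lurie, *Derived Algebraic Geometry X* and *XII*, preprints (2011).
20. T. Pantev, B. Toën, M. Vaquié and G. Vezzosi, *Shifted symplectic structures*, Publ. Math. IHÉS 117 (2013).
21. J. Pardon, *Universally counting curves in Calabi–Yau threefolds*, arXiv:2308.02948.
22. J. R. Stembridge, *Some hidden relations involving the ten symmetry classes of plane partitions*, J. Combin. Theory Ser. A 68 (1994).
23. C. H. Taubes, *Casson's invariant and gauge theory*, J. Differential Geom. 31 (1990).
24. R. P. Thomas, *A holomorphic Casson invariant for Calabi–Yau 3-folds, and bundles on K3 fibrations*, J. Differential Geom. 54 (2000).
25. Y. Toda, *Hall algebras in the derived category and higher rank DT invariants*, arXiv:1601.07519.
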